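\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbf F}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\vep}{\varepsilon}
\newcommand{\hB}{\widehat B}
\newcommand{\hR}{\widehat R}
\newcommand{\hZ}{\widehat{\Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{On the distribution of values of Hecke eigenforms modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $R$ be an Eichler order of reduced discriminant $M$ in a definite quaternion algebra over $\Q$. Let $X$ be its set of right ideal classes, with the probability measure given by the mass formula. Fix a prime $p$. By an \emph{eigenform modulo $p$} we mean a non-zero function $\phi:X\to\F_p$ such that $T_\ell\phi=a_\ell\phi$ for all primes $\ell\nmid M$. For example, an elliptic curve of prime conductor $q$ gives such a function on the set of supersingular $j$-invariants in characteristic $q$. Sums of the values of $\phi$ compute square roots of central $L$-values modulo $p$ \cite{Gross}, and the non-constancy of $\phi$ is one input to Vatsal's determination of anticyclotomic $\mu$-invariants \cite{Vatsal}.

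We study how these values are distributed when the level is large. For real-valued eigenfunctions the expected answer is Berry's random wave model \cite{Berry,HR}, in which the values are Gaussian. Its analogue modulo $p$ says that the values are equidistributed in $\F_p$, and that they remain independent along Hecke orbits. This cannot hold without some hypothesis, since an eigenform of small level is also an eigenform of every higher level. Our main result is that, at primes satisfying a mild condition, the only obstruction is the vanishing of an entropy.

Let $N$ be squarefree and prime to $M$. Each $x\in X$ has $\sigma(N)=\prod_{\ell\mid N}(\ell+1)$ neighbors under $T_N$, counted with multiplicity, and a full level $N$ structure at $x$ labels them by $\mathbf P^1(\Z/N\Z)$. Choose $x$ and the level structure at random, and let $Y_N\phi$ be the list of values of $\phi$ at these neighbors. Thus $Y_1\phi$ is the value of $\phi$ at a random point. We define the \emph{Hecke entropy}
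$$
h_N(\phi)=\frac{H(Y_N\phi)}{\sigma(N)}\in[0,\log p],
$$
where $H$ is Shannon entropy. We will impose the following condition on the primes dividing $N$.

\begin{quote}
A prime $\ell$ is \emph{generic} for $\phi$ if $\ell\nmid pM$ and $a_\ell\neq0,\pm(\ell+1)$ in $\F_p$.
\end{quote}

\noindent
If $p\geq5$ and the Galois representation attached to $\phi$ has image $\GL_2(\F_p)$, the generic primes have positive density by the Chebotarev density theorem.

\begin{theorem}\label{thm:main}
Let $n\geq1$ be squarefree and let $\vep>0$. There is a constant $A=A(p,n,\vep)$ with the following property. Let $\phi$ be an eigenform modulo $p$, for any Eichler order, such that:
\begin{enumerate}
\item every prime dividing $n$ is generic for $\phi$;
\item $h_N(\phi)\geq\vep$ for some squarefree product $N$ of generic primes satisfying $\sum_{\ell\mid N}1/\ell\geq A$.
\end{enumerate}
Then the law of $Y_n\phi$ is within $\vep$ in total variation of the uniform law on $\F_p^{\sigma(n)}$.
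\end{theorem}

Since $A$ does not depend on the level, we obtain a zero--one law.

\begin{corollary}\label{cor:law}
Let $(\phi_j)$ be a sequence of eigenforms modulo $p$. Let $\cL$ be a set of primes with $\sum_{\ell\in\cL}1/\ell=\infty$, each of which is generic for all but finitely many $\phi_j$. Put
$$
h=\inf_N\,\liminf_{j\to\infty}h_N(\phi_j),
$$
where $N$ runs over squarefree products of primes in $\cL$. Then $h=0$ or $h=\log p$. In the second case the values of $\phi_j$ become equidistributed in $\F_p$, and for each such $N$ the entries of $Y_N\phi_j$ become independent.
\end{corollary}

Both alternatives occur (Proposition \ref{prop:examples}). We stress that this falls short of proving equidistribution for newforms: we do not know how to show that $h>0$ for any sequence of reductions of newforms, and we do not classify the case $h=0$. The situation is comparable to that of Rudolph's theorem \cite{Rudolph}, which settles the positive entropy case of Furstenberg's problem.

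Another goal of this paper is to bound the number of zeros of an eigenform. In characteristic zero these zeros have been studied by Martin--Wiebe \cite{MW}, who relate them to the sizes of Galois orbits, and by Kazalicki--Kohen \cite{KK} for elliptic curves. When entropy is replaced by dimension, our method gives a bound which needs no entropy hypothesis and is uniform in the coefficient field.

\begin{theorem}\label{thm:zeros}
Let $X$ be the class set of a maximal order of sufficiently large prime discriminant $q$. Let $k$ be any field, and let $W$ be a space of functions $X\to k$ which is stable under $T_\ell$ for all $\ell\neq q$. If the set of common zeros of $W$ has measure $\delta$, then
$$
\dim_kW\ll\frac{q}{(\log\log q)^{\delta/2}}
$$
with an absolute implied constant.
\end{theorem}

In particular, an $\overline{\F}_p$-valued eigenform whose eigenvalues generate a field of degree at least $\vep q$ vanishes at only $o(q)$ points (Corollary \ref{cor:zeros}).

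We close this introduction by describing the sources of the method. The way in which we use the divergence of $\sum1/\ell$ is an adaptation of Tao's entropy decrement argument \cite{Tao}. The idea that entropy inequalities and an eigenvalue equation determine the law of an eigenfunction is due to Backhausz--Szegedy \cite{BS}, who apply it to real eigenvectors of random regular graphs. The closest earlier results over finite fields that we know are the positive entropy rigidity theorems of Host--Maass--Mart\'inez \cite{HMM} and Einsiedler \cite{Einsiedler}, which concern finitely many commuting maps. Lindenstrauss \cite{Lindenstrauss} combines Hecke operators with the entropy of the geodesic flow to determine the distribution of the mass of an eigenfunction, rather than of its values. Our use of random orderings of coordinates is modeled on the area theorem of coding theory; see \cite{KKMPSU}.

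Section \ref{sec:entropy} sets up Hecke entropy. Section \ref{sec:ineq} proves the main inequality, which bounds the bias of $T_\ell f$ in terms of the entropy lost at $\ell$. In Section \ref{sec:law} we deduce Theorem \ref{thm:main} and give examples. Section \ref{sec:zeros} proves Theorem \ref{thm:zeros}. An appendix contains two elementary facts about entropy.

\section*{Notation}

Let $B$ be the quaternion algebra containing $R$, and put $\hB=B\otimes\hZ$ and $\hR=R\otimes\hZ$. The space $\Omega=B^\times\backslash\hB^\times$ is compact and carries a probability measure $\mu$ invariant under right translation. We have $X=\Omega/\hR^\times$, and we regard functions on $X$ as functions on $\Omega$. They are invariant under the center of $\hB^\times$.

The reduced norm induces maps from $\hB^\times$ and from $\Omega$ onto $\Q_{>0}\backslash\widehat{\Q}^\times=\hZ^\times$. We denote both by $\nu$. We have $\nu(\hR^\times)=\hZ^\times$. Each fiber $\Omega_t=\nu^{-1}(t)$ is an orbit of the norm one group $\hB^1$; let $\mu_t$ be its invariant probability measure. Then $\mu=\int\mu_t\,dt$, and right translation by $g$ carries $\mu_t$ to $\mu_{t\nu(g)}$.

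For $\ell\nmid M$ identify $R\otimes\Z_\ell$ with $M_2(\Z_\ell)$, and set
$$
K_\ell=\GL_2(\Z_\ell),\qquad
\Sigma_\ell=K_\ell\begin{pmatrix}\ell&0\\0&1\end{pmatrix}K_\ell/K_\ell\cong\mathbf P^1(\F_\ell).
$$
We fix representatives for these cosets. The letters $N$ and $n$ denote squarefree integers prime to $M$. We put $K_N=\prod_{\ell\mid N}K_\ell$ and $\Sigma_N=\prod_{\ell\mid N}\Sigma_\ell$. The subgroup $K_N^1=\prod_{\ell\mid N}\SL_2(\Z_\ell)$ acts transitively on $\Sigma_N$ and preserves every $\mu_t$. If $f$ is a right $K_\ell$-invariant function on $\Omega$, then
$$
T_\ell f(\omega)=\sum_{b\in\Sigma_\ell}f(\omega b).
$$

We write $I$ for mutual information and use natural logarithms. For the standard properties of $H$ and $I$ we refer to \cite{CT}.

\section{Hecke entropy}\label{sec:entropy}

\subsection{The spectral gap}

For a locally constant function $F:\Omega\to\mathbf C$ put $F^\flat(\omega)=\int F\,d\mu_{\nu(\omega)}$. The only deep input to our main theorems is the Ramanujan bound in weight two.

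\begin{theorem}\label{thm:ram}
If $\ell\nmid M$ and $F$ is locally constant and $K_\ell$-invariant, then
$$
\left\|\frac{T_\ell(F-F^\flat)}{\ell+1}\right\|_2\leq\frac{2}{\sqrt\ell}\,\|F\|_2.
$$
\end{theorem}

\begin{proof}
The map $F\mapsto F^\flat$ is the orthogonal projection onto the span of the one-dimensional automorphic representations. By the Jacquet--Langlands correspondence \cite{JL}, the other constituents of $L^2(\Omega)$ correspond to holomorphic cusp forms of weight two. On these the normal operator $T_\ell$ has eigenvalues of absolute value at most $2\sqrt\ell$; see \cite[Th\'eor\`eme 8.2]{Deligne}.
\end{proof}

\subsection{Entropy on the fibers}

Linear combinations of translates of $\phi$ need not be functions on the class set of an Eichler order. We therefore work more generally, and keep track of the fibers of $\nu$.

Let $f:\Omega\to\F_p$ be locally constant and $K_N$-invariant. Put
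$$
Y_Nf(\omega)=\bigl(f(\omega s)\bigr)_{s\in\Sigma_N},
$$
and define
$$
h_N(f)=\frac{H_\mu(Y_Nf)}{\sigma(N)},\qquad
h^t_N(f)=\frac{H_{\mu_t}(Y_Nf)}{\sigma(N)},\qquad
\bar h_N(f)=\int h_N^t(f)\,dt.
$$
Thus $\sigma(N)\bar h_N(f)=H(Y_Nf\mid\nu)$.

\begin{lemma}\label{lemma:basic}
Let $f$ and $f'$ be as above.
\begin{enumerate}
\item If $N'\mid N$, then $h_{N'}(f)\geq h_N(f)$ and $\inf_th^t_{N'}(f)\geq\inf_th^t_N(f)$.
\item For $c,c'\in\F_p$ we have $h^t_N(cf+c'f')\leq h^t_N(f)+h^t_N(f')$.
\item If $u\in\hB^1$ has trivial components at the primes dividing $N$, then $h^t_N\bigl(f(\cdot\,u)\bigr)=h^t_N(f)$.
\item If $f$ is a function on $X$, then $h^t_N(f)\geq h_N(f)-(\log N)/\sigma(N)$ for every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume that $N=N'\ell$. Then $Y_Nf(\omega)$ consists of the $\ell+1$ blocks $Y_{N'}f(\omega b)$, $b\in\Sigma_\ell$. Under $\mu$ each block has the law of $Y_{N'}f$. Under $\mu_t$ it has the law of $Y_{N'}f$ under $\mu_{t\nu(b)}$. This law does not depend on $b$, since $Y_{N'}f$ is $K_\ell$-invariant and the $\nu(b)$ agree modulo $\nu(K_\ell)$. Both claims now follow from subadditivity of entropy.

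Part (2) is also subadditivity. Part (3) holds because $u$ preserves $\mu_t$ and commutes with the elements of $\Sigma_N$.

For (4), right translation by $\hR^\times$ permutes the entries of $Y_Nf$ and is transitive on the fibers. Hence $h^t_N(f)=\bar h_N(f)$. The principal congruence subgroup of level $N$ in $\hR^\times$ fixes $Y_Nf$, so the law of $Y_Nf$ under $\mu_t$ depends only on $t$ modulo $N$. Therefore
$$
H(Y_Nf\mid\nu)=H(Y_Nf\mid\nu\bmod N)\geq H(Y_Nf)-\log N. \qedhere
$$
\end{proof}

\section{An entropy inequality}\label{sec:ineq}

\subsection{Statement}

The function $T_\ell f$ is a sum of $\ell+1$ translates of $f$. The next proposition shows that this sum is nearly unbiased if $f$ has positive entropy and little entropy is lost at $\ell$. It does not require $f$ to be an eigenfunction.

\begin{proposition}\label{prop:ineq}
Let $\ell\nmid NM$, and let $f:\Omega\to\F_p$ be locally constant and $K_{N\ell}$-invariant. Assume that $h^t_N(f)\geq h>0$ for all $t$, and put
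$$
e=(\ell+1)\bigl(\bar h_N(f)-\bar h_{N\ell}(f)\bigr).
$$
Then $e\geq0$. For every non-trivial character $\psi$ of $\F_p$ and every integer $1\leq k\leq\ell+1$,
$$
\left|\int\psi(T_\ell f)\,d\mu\right|\leq\left(1-\frac{h^2}{p^4}\right)^k+k\sqrt{2e}+\frac{2k}{\sqrt\ell}.
$$
\end{proposition}

\subsection{Preparations}

Write $Y=Y_Nf$. Given a total order $\prec$ on $\Sigma_N$ and $s\in\Sigma_N$, let $Y_{\prec s}$ be the list of entries of $Y$ which precede $s$. Define
$$
m(\omega;s,\prec)=\E\bigl[\psi(Y_s)\bigm|\nu,\,Y_{\prec s}\bigr](\omega),
$$
the conditional expectation being computed on $\Omega_t$ with respect to $\mu_t$. This function of $\omega$ is invariant under any open subgroup which fixes $Y$. In particular it is locally constant and $K_\ell$-invariant. Let $F_s(\omega)\in[0,1]$ be the average of $|m(\omega;s,\prec)|$ over all total orders.

\begin{lemma}\label{lemma:F}
For every $s\in\Sigma_N$ we have $F_s^\flat\leq1-h^2/p^4$.
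\end{lemma}

\begin{proof}
Fix $t$. The law of $Y$ under $\mu_t$ is invariant under the transitive action of $K_N^1$ on $\Sigma_N$. Hence the average over $\prec$ of $H_{\mu_t}(Y_s\mid Y_{\prec s})$ does not depend on $s$. By the chain rule it equals $h_N^t(f)$. Apply Lemma \ref{lemma:char} to the conditional law of $Y_s$, and use the concavity of the square root. This gives
$$
h\leq h^t_N(f)\leq p^2\left(1-\int F_s\,d\mu_t\right)^{1/2}. \qedhere
$$
\end{proof}

For $b\in\Sigma_\ell$ define the block $Y^b(\omega)=Y(\omega b)$, and let $Y^{\neq b}$ be the list of the other $\ell$ blocks. Together the blocks make up $Y_{N\ell}f$.

\begin{lemma}\label{lemma:info}
For every $b\in\Sigma_\ell$ we have $I(Y^b;Y^{\neq b}\mid\nu)\leq e\,\sigma(N)$. In particular $e\geq0$.
\end{lemma}

\begin{proof}
Right translation preserves $\mu$ and permutes the fibers of $\nu$. Each block therefore has conditional entropy $\sigma(N)\bar h_N(f)$ given $\nu$. It follows that
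\begin{align*}
I(Y^b;Y^{\neq b}\mid\nu)&=H(Y^b\mid\nu)+H(Y^{\neq b}\mid\nu)-H(Y_{N\ell}f\mid\nu)\\
&\leq(\ell+1)\sigma(N)\bar h_N(f)-(\ell+1)\sigma(N)\bar h_{N\ell}(f). \qedhere
\end{align*}
\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Proposition \ref{prop:ineq}]
Let $c=\int\psi(T_\ell f)\,d\mu$. For any $s\in\Sigma_N$, translation by $s$ gives
\begin{equation}\label{eq:prod}
c=\int\prod_{b\in\Sigma_\ell}\psi(Y^b_s)\,d\mu.
\end{equation}
Put
$$
i(b,s,\prec)=I\bigl(Y^b_s;Y^{\neq b}\bigm|\nu,\,Y^b_{\prec s}\bigr).
$$
By the chain rule and Lemma \ref{lemma:info}, for every $b$ and $\prec$ we have
\begin{equation}\label{eq:chain}
\frac1{\sigma(N)}\sum_{s\in\Sigma_N}i(b,s,\prec)\leq e.
\end{equation}

Choose a subset $J\subseteq\Sigma_\ell$ of size $k$, and a total order $\prec_b$ for each $b\in J$. The conditional expectation of $\psi(Y^b_s)$ given $\nu$ and $Y^b_{\prec_bs}$ is $m(\omega b;s,\prec_b)$. In (\ref{eq:prod}) we replace the factors indexed by $J$ by these conditional expectations, one at a time. When the factor indexed by $b$ is replaced, the product of the remaining factors is a function of $\nu$ and $Y^{\neq b}$ of absolute value at most one. By Lemma \ref{lemma:pinsker}, the integral changes by at most $\sqrt{2\,i(b,s,\prec_b)}$. Hence
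$$
|c|\leq\int\prod_{b\in J}|m(\omega b;s,\prec_b)|\,d\mu+\sum_{b\in J}\sqrt{2\,i(b,s,\prec_b)}.
$$

Now average over $s$, and independently over the $k$ orders. By (\ref{eq:chain}) and concavity,
$$
|c|\leq\frac1{\sigma(N)}\sum_s\int\prod_{b\in J}F_s(\omega b)\,d\mu+k\sqrt{2e}.
$$
Next average over $J$. By Maclaurin's inequality, the average of $\prod_{b\in J}F_s(\omega b)$ is at most $\bigl(T_\ell F_s(\omega)/(\ell+1)\bigr)^k$. For $x,y\in[0,1]$ we have $x^k\leq y^k+k|x-y|$. We apply this with
$$
x=\frac{T_\ell F_s}{\ell+1},\qquad y=\frac{T_\ell F^\flat_s}{\ell+1}.
$$
Lemma \ref{lemma:F} gives $y\leq1-h^2/p^4$, and Theorem \ref{thm:ram} gives $\int|x-y|\,d\mu\leq2/\sqrt\ell$. The proposition follows.
\end{proof}

\subsection{Entropy decrement}

\begin{proposition}\label{prop:dec}
Let $h>0$ and $0<\beta<1$. There is a constant $A_0(p,h,\beta)$ with the following property. Let $f:\Omega\to\F_p$ be locally constant and $K_N$-invariant. Assume that:
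\begin{enumerate}
\item $T_\ell f=a_\ell f$ with $a_\ell\neq0$ for every $\ell\mid N$;
\item $h_N^t(f)\geq h$ for every $t$;
\item $\sum_{\ell\mid N}1/\ell>A_0(p,h,\beta)$.
\end{enumerate}
Then $\left|\int\psi(f)\,d\mu\right|<\beta$ for every non-trivial character $\psi$ of $\F_p$.
\end{proposition}

\begin{proof}
Set
$$
k=\bigl\lceil p^4h^{-2}\log(4/\beta)\bigr\rceil,\qquad L=(8k/\beta)^2,\qquad
A_0=\log L+16k^2\beta^{-2}\log p.
$$
Suppose that $\left|\int\psi(f)\,d\mu\right|\geq\beta$. Write $N=\ell_1\cdots\ell_r$ and $N_i=\ell_1\cdots\ell_i$, and put
$$
e_i=(\ell_i+1)\bigl(\bar h_{N_{i-1}}(f)-\bar h_{N_i}(f)\bigr)\geq0.
$$
The sum $\sum e_i/(\ell_i+1)$ telescopes, so it is at most $\log p$.

Let $\ell_i\geq L$. By Lemma \ref{lemma:basic}(1) we have $h^t_{N_{i-1}}(f)\geq h$ for all $t$. Apply Proposition \ref{prop:ineq} to $N_{i-1}$, $\ell_i$ and the character $x\mapsto\psi(a_{\ell_i}^{-1}x)$. We obtain
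$$
\beta\leq\frac\beta4+k\sqrt{2e_i}+\frac\beta4,
$$
so that $e_i\geq\beta^2/(8k^2)$. Consequently
$$
\sum_{\ell\mid N}\frac1\ell\leq\log L+2\sum_{\ell_i\geq L}\frac1{\ell_i+1}\leq A_0,
$$
which contradicts (3).
\end{proof}

\section{The zero--one law}\label{sec:law}

\subsection{Translates of an eigenform}

Let $\phi$ be an eigenform modulo $p$. For $\xi\in\F_p[\Sigma_n]$ put
$$
\phi_\xi(\omega)=\sum_{s\in\Sigma_n}\xi(s)\phi(\omega s).
$$
To apply Proposition \ref{prop:dec} to $\phi_\xi$, we must show that $\phi_\xi$ inherits positive entropy from $\phi$. This is where the condition $a_\ell\neq\pm(\ell+1)$ is needed.

\begin{lemma}\label{lemma:gen}
There is a constant $C=C(p,n)$ with the following property. If every prime dividing $n$ is generic for $\phi$ and $\xi\neq0$, then $\phi$ is an $\F_p$-linear combination of at most $C$ functions $\phi_\xi(\cdot\,u)$ with $u\in\prod_{r\mid n}\SL_2(\Q_r)$.
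\end{lemma}

\begin{proof}
For a prime $r\mid n$, let $\mathcal T_r$ be the vertex set of the Bruhat--Tits tree. Let $o$ be its base vertex, so that $\Sigma_r$ is the set of neighbors of $o$. Put $V_r=\F_p[\mathcal T_r]/(T_r-a_r)$. Translation of $\phi$ defines an equivariant map from $\bigotimes_{r\mid n}V_r$ to the space of functions on $\Omega$. It sends $\bigotimes[o]$ to $\phi$ and $\xi$ to $\phi_\xi$. It therefore suffices to show that $\bigotimes[o]$ lies in the $\prod\SL_2(\Q_r)$-submodule generated by $\xi$. The existence of $C$ then follows, because there are only finitely many choices of $\xi$ and $(a_r)_{r\mid n}$.

Treating one prime at a time, we are reduced to the following claim. Let $V'$ be an $\F_p$-vector space, let $0\neq\xi\in\F_p[\Sigma_r]\otimes V'$, and let $D\subseteq V_r\otimes V'$ be the $\SL_2(\Q_r)$-submodule generated by $\xi$. Then $[o]\otimes\alpha\in D$ for some non-zero $\alpha\in V'$.

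Choose $x\in\Sigma_r$ with $\xi(x)\neq0$. The unipotent subgroup of $\SL_2(\F_r)$ which fixes $x$ has order $r\neq p$ and is transitive on $\Sigma_r-\{x\}$. Averaging $\xi$ over it gives a non-zero element of $\F_p[\Sigma_r]\otimes V'$ of the form
$$
[x]\otimes\alpha+\sum_{y\in\Sigma_r}[y]\otimes\alpha',
$$
whose image lies in $D$. If $\alpha=0$, then $\alpha'\neq0$ and the image is $a_r[o]\otimes\alpha'$. Since $a_r\neq0$, the claim holds in this case.

Suppose that $\alpha\neq0$. Subtracting translates under $\SL_2(\Z_r)$ shows that $([x]-[y])\otimes\alpha\in D$ for all $x,y\in\Sigma_r$. The group $\SL_2(\Q_r)$ is transitive on the vertices at even distance from $o$, so the same holds for any two neighbors of an even vertex. Hence all the elements $[x]\otimes\alpha$ with $x$ odd have the same class $w$ modulo $D$. The Hecke relation at an even vertex $v$ gives
$$
a_r[v]\otimes\alpha\equiv(r+1)w\pmod D.
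$$
The relation at an odd vertex then gives $a_r^2w=(r+1)^2w$. Thus $w=0$, and $[o]\otimes\alpha\in D$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Remove from $N$ the primes which divide $n$. This lowers $\sum_{\ell\mid N}1/\ell$ by an amount bounded in terms of $n$, and by Lemma \ref{lemma:basic}(1) it does not lower $h_N(\phi)$. We may therefore assume that $(N,n)=1$.

If $A$ is large then so is $N$, and Lemma \ref{lemma:basic}(4) gives $h^t_N(\phi)\geq\vep/2$ for every $t$. Let $0\neq\xi\in\F_p[\Sigma_n]$. By Lemma \ref{lemma:gen} and parts (2) and (3) of Lemma \ref{lemma:basic},
$$
h_N^t(\phi_\xi)\geq\frac{\vep}{2C}\qquad\text{for every }t.
$$
The function $\phi_\xi$ is $K_N$-invariant and satisfies $T_\ell\phi_\xi=a_\ell\phi_\xi$ for $\ell\mid N$. If $A$ is large enough in terms of $p$, $n$ and $\vep$, Proposition \ref{prop:dec} yields
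$$
\left|\int\psi(\phi_\xi)\,d\mu\right|<\vep\,p^{-\sigma(n)}.
$$
As $\xi$ varies, these integrals are the non-trivial Fourier coefficients of the law of $Y_n\phi$. The theorem follows by Fourier inversion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:law}]
Suppose that $h>0$. Fix a squarefree product $n$ of primes in $\cL$ and a number $0<\vep<h$. Choose a squarefree product $N$ of primes in $\cL$ with $\sum_{\ell\mid N}1/\ell\geq A(p,n,\vep)$. Theorem \ref{thm:main} applies to $\phi_j$ for all large $j$. Since $\vep$ is arbitrary, the law of $Y_n\phi_j$ tends to the uniform law, and $h_n(\phi_j)\to\log p$.
\end{proof}

\begin{remark}
The entropy of a random variable is at least $-\log P$, where $P$ is the probability that two independent copies agree. Hypothesis (2) of Theorem \ref{thm:main} therefore holds if two independent copies of $Y_N\phi$ agree with probability at most $e^{-\vep\sigma(N)}$, for a suitable $N$. Under this weak separation property the theorem gives the correct collision probability $p^{-\sigma(n)}$, up to a small error, at the smaller level $n$.
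\end{remark}

\subsection{Examples}

\begin{proposition}\label{prop:examples}
Let $\phi$ be an eigenform modulo $p$ and let $r\nmid M$ be a prime. Let $\cL$ be a set of primes, generic for $\phi$ and different from $r$, with $\sum_{\ell\in\cL}1/\ell=\infty$.
\begin{enumerate}
\item The constant sequence $\phi_j=\phi$ has $h=0$.
\item There is a sequence of eigenforms modulo $p$, of reduced discriminants $Mr^{m_j}$ and with the same eigenvalues as $\phi$ away from $Mr$, which has $h=\log p$.
\end{enumerate}
\end{proposition}

\begin{proof}
The variable $Y_N\phi$ takes at most $N^4|X|$ values, which proves (1).

For (2), let $\tau$ be the matrix $\mathrm{diag}(r,r^{-1})\in\SL_2(\Q_r)$. For $c\in\F_p^{m+1}$ put
$$
\phi^c(\omega)=\sum_{i=0}^mc_i\,\phi(\omega\tau^i).
$$
This is a function on the class set of an Eichler order of reduced discriminant $Mr^{2m}$, with the required eigenvalues. Let $n$ be a squarefree product of primes in $\cL$ and let $0\neq\xi\in\F_p[\Sigma_n]$. By orthogonality of characters, the average over $c$ of $\bigl|\int\psi\bigl((\phi^c)_\xi\bigr)d\mu\bigr|^2$ is
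\begin{equation}\label{eq:coll}
(\mu\times\mu)\bigl\{(\omega,\omega'):\phi_\xi(\omega\tau^i)=\phi_\xi(\omega'\tau^i)\text{ for }0\leq i\leq m\bigr\}.
\end{equation}

The function $\phi_\xi$ is non-constant on every $\Omega_t$. Indeed, otherwise Lemma \ref{lemma:gen} would make $\phi$ constant on some $\Omega_t$, and hence on $X$, forcing $a_\ell=\ell+1$. By strong approximation $\SL_2(\Q_r)$ acts ergodically on $\Omega_t$. By the Howe--Moore theorem \cite{HM}, $\tau$ is then mixing on $\Omega_t$, and so it is ergodic on each product $\Omega_t\times\Omega_{t'}$. It follows that (\ref{eq:coll}) tends to zero as $m\to\infty$.

For large $m$ we can thus choose $c$ so that any given finite set of these Fourier coefficients is as small as we please. A diagonal argument gives the required sequence.
\end{proof}

\section{Zeros of Hecke modules}\label{sec:zeros}

We keep the notation of Theorem \ref{thm:zeros}, and write $Z\subseteq X$ for the set of common zeros of $W$. For $\omega\in\Omega$ let $\mathrm{ev}_\omega\in W^\vee$ be evaluation at $\omega$. Define
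$$
V_N(\omega)=\operatorname{span}\{\mathrm{ev}_{\omega s}:s\in\Sigma_N\},\qquad
\rho_N=\frac1{\sigma(N)}\int\dim V_N(\omega)\,d\mu.
$$
The number $\rho_N\in[0,1]$ plays the role of the Hecke entropy.

\subsection{An upper bound}

\begin{proposition}\label{prop:upper}
If $\ell\nmid Nq$, then
$$
\rho_{N\ell}\leq\left(1-\frac{\delta}{2(\ell+1)}\right)\rho_N+\frac2{\ell^2}.
$$
\end{proposition}

\begin{proof}
Given a total order on $\Sigma_N$, call $s$ \emph{free at $\omega$} if $\mathrm{ev}_{\omega s}$ is not in the span of the $\mathrm{ev}_{\omega s'}$ with $s'$ preceding $s$. The free elements index a basis of $V_N(\omega)$. Let $F_s(\omega)$ be the proportion of orders for which $s$ is free at $\omega$. Then $\sum_sF_s=\dim V_N$.

The integral $\int F_s\,d\mu_t$ is independent of $s$, by the action of $K^1_N$. Its sum over $s$ is independent of $t$, since $\dim V_N$ is a function on $X$. Therefore $F_s^\flat=\rho_N$ and $\|F_s\|_2^2\leq\rho_N$.

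If the class of $\omega s$ lies in $Z$, then
$$
\sum_{b\in\Sigma_\ell}\mathrm{ev}_{\omega bs}=\mathrm{ev}_{\omega s}\circ T_\ell=0,
$$
because $T_\ell W\subseteq W$. Fix $b\in\Sigma_\ell$. Modulo the spaces $V_N(\omega b')$ with $b'\neq b$, the space $V_N(\omega b)$ is therefore spanned by those $\mathrm{ev}_{\omega bs}$ for which $s$ is free at $\omega b$ and $\omega s\notin Z$. Averaging over orders, we find that
$$
\dim V_{N\ell}(\omega)\leq\sum_{b'\in\Sigma_\ell}\dim V_N(\omega b')-\sum_{s\in\Sigma_N}\mathbf 1_Z(\omega s)F_s(\omega b).
$$
Now average over $b$ and integrate over $\omega$. By Theorem \ref{thm:ram},
\begin{align*}
(\ell+1)(\rho_N-\rho_{N\ell})
&\geq\frac1{\sigma(N)}\sum_s\int\mathbf 1_Z(\omega s)\,\frac{T_\ell F_s(\omega)}{\ell+1}\,d\mu\\
&\geq\delta\rho_N-2\sqrt{\frac{\delta\rho_N}{\ell}}\ \geq\ \frac{\delta\rho_N}2-\frac2\ell. \qedhere
\end{align*}
\end{proof}

\subsection{A lower bound}

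We use two classical results of Eichler; see \cite[Section 1]{Gross} and \cite[Chapters 25 and 30]{Voight}. By the mass formula, each point of $X$ has measure between $1/(q-1)$ and $12/(q-1)$. By the formula for embedding numbers, the imaginary quadratic order of discriminant $D$ embeds optimally in the left orders of at most $2h(D)\ll|D|$ classes in $X$, where $h(D)$ is its class number.

\begin{proposition}\label{prop:lower}
We have $\dim W\leq q\rho_N+O(N^4)$.
\end{proposition}

\begin{proof}
Let $E\subseteq X$ be the set of classes whose $\sigma(N)$ neighbors are not distinct. Suppose that $g\in\hB^\times$ represents a class in $E$. Then $gs=\gamma gs'u$ with $s\neq s'$ in $\Sigma_N$, $\gamma\in B^\times$ and $u\in\hR^\times$. The element $\gamma$ has reduced norm one, and $\gamma\neq\pm1$ because $s\neq s'$. Thus $N\gamma$ is a non-scalar element of norm $N^2$ in the left order $B\cap g\hR g^{-1}$. This order therefore contains an optimally embedded quadratic order with $|D|\leq4N^2$. Summing over $D$ gives $|E|\ll N^4$.

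Choose $S\subseteq X$ such that the evaluations at the points of $S$ form a basis of $W^\vee$. If the class of $\omega$ is not in $E$, then $\dim V_N(\omega)\geq\sum_s\mathbf 1_S(\omega s)$. Integrating gives
$$
\rho_N\geq\mu(S)-\mu(E)\geq\frac{\dim W-12|E|}{q-1}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Let $y=(\log q)/12$, and let $N$ be the product of the primes up to $y$. Then $N\leq4^y$, so $N^4\leq q^{1/2}$. Apply Proposition \ref{prop:upper} to the primes dividing $N$ in increasing order. By Mertens' theorem,
$$
\prod_{\ell<\ell'\leq y}\left(1-\frac{\delta}{2(\ell'+1)}\right)\ll\left(\frac{\log\ell}{\log y}\right)^{\delta/2}
$$
uniformly in $\ell\leq y$ and $\delta\in[0,1]$. Since $\rho_1\leq1$ and $\sum_\ell\ell^{-2}\log\ell$ converges, we obtain $\rho_N\ll(\log y)^{-\delta/2}$. The theorem now follows from Proposition \ref{prop:lower}.
\end{proof}

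\begin{corollary}\label{cor:zeros}
Let $X$ be as in Theorem \ref{thm:zeros}. Let $\phi:X\to\overline{\F}_p$ be a non-zero eigenfunction of the $T_\ell$, $\ell\neq q$, whose eigenvalues generate an extension of $\F_p$ of degree $d$. Then the set of zeros of $\phi$ has measure at most
$$
\frac{2\log(q/d)+O(1)}{\log\log\log q},
$$
uniformly in $p$.
\end{corollary}

\begin{proof}
The Galois conjugates of $\phi$ all have the same zeros, and among them are eigenfunctions with $d$ distinct systems of eigenvalues. They therefore span a Hecke-stable space of dimension at least $d$, to which we apply Theorem \ref{thm:zeros}.
\end{proof}

\appendix

\section{Two lemmas on entropy}

\begin{lemma}\label{lemma:char}
Let $\pi$ be a probability measure on $\F_p$, let $\psi$ be a non-trivial character of $\F_p$, and put $m=\left|\sum_x\pi(x)\psi(x)\right|$. Then $H(\pi)\leq p^2\sqrt{1-m}$.
\end{lemma}

\begin{proof}
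Put $\theta=1-\max_x\pi(x)$. For $x\neq y$ we have $1-\operatorname{Re}\psi(x-y)\geq8/p^2$. Hence
$$
2(1-m)\geq1-m^2\geq\frac8{p^2}\Bigl(1-\sum_x\pi(x)^2\Bigr)\geq\frac{8\theta}{p^2}.
$$
The entropy of the two-point law $(\theta,1-\theta)$ is at most $2\sqrt\theta$. Therefore
$$
H(\pi)\leq2\sqrt\theta+\theta\log p\leq2p\sqrt\theta\leq p^2\sqrt{1-m}. \qedhere
$$
\end{proof}

\begin{lemma}\label{lemma:pinsker}
Let $U$ and $V$ be random variables taking finitely many values, and let $\mathcal G$ be a $\sigma$-algebra. Let $g$ be a function of $U$, and let $G$ be measurable with respect to $V$ and $\mathcal G$. If $|g|\leq1$ and $|G|\leq1$, then
$$
\Bigl|\E\bigl[\bigl(g-\E[g\mid\mathcal G]\bigr)G\bigr]\Bigr|\leq\sqrt{2\,I(U;V\mid\mathcal G)}.
$$
\end{lemma}

\begin{proof}
Let $P$ be the conditional law of $U$ given $V$ and $\mathcal G$, and let $P_0$ be its conditional law given $\mathcal G$. The left side is at most $\E\|P-P_0\|_1$. Pinsker's inequality states that $\|P-P_0\|_1^2\leq2D(P\,\|\,P_0)$, where $D$ is relative entropy. The expectation of $D(P\,\|\,P_0)$ is $I(U;V\mid\mathcal G)$, so the lemma follows from the Cauchy--Schwarz inequality.
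\end{proof}

\end{document}
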